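\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\Mo}[1]{\mathcal{M}_{0,#1}}
\newcommand{\Mbar}[1]{\overline{\mathcal{M}}_{0,#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\Wr}{Wr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title{Schubert curves as covers of the universal curve: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A one-dimensional Schubert problem with osculating flags determines a family of curves over $\Mbar{r}$. Levinson proved that this family is a finite flat cover of the universal curve, whose fibers over real points are reduced and real. He did so by identifying it with the zero-dimensional family that has one more single-box condition.

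We give a short proof of both statements. Wronskians produce the finite flat map on the whole family at once. The identification can then be checked outside codimension two, where it amounts to rescaling Pl\"ucker coordinates. No description of the boundary fibers is needed.
\end{abstract}

\maketitle

\begin{rmk}
Our conventions for Schubert varieties are in Section \ref{sec:plucker}, those for stable curves in Section \ref{sec:curves}, and those for Speyer's families in Section \ref{sec:families}.
\end{rmk}

\section{Introduction}

\subsection{Osculating Schubert problems}
Fix $0<k<n$ and $r\ge 3$. Let $G$ be the Grassmannian of $k$-dimensional subspaces of $H^0(\cO_{\PP^1}(n-1))$, and put $N=k(n-k)=\dim G$. Order of vanishing at a point $p\in\PP^1$ defines the \emph{osculating flag} at $p$. Each partition $\lambda$ in the $k\times(n-k)$ rectangle then gives a Schubert variety $\Omega(\lambda,p)\subseteq G$ of codimension $|\lambda|$. For distinct points $p_1,\dots,p_r$, write
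\[S(\lambda_\bullet,p_\bullet)=\Omega(\lambda_1,p_1)\cap\dots\cap\Omega(\lambda_r,p_r).\]
Eisenbud and Harris \cite{EH} showed that this intersection is always proper. Mukhin, Tarasov and Varchenko settled the Shapiro--Shapiro conjecture in the following form.

\begin{thm}[\cite{MTV}]
Suppose $\sum|\lambda_i|=N$ and the $p_i$ are real. Then every point of $S(\lambda_\bullet,p_\bullet)$ is reduced and real.
\end{thm}

As the points move, these intersections form a family over $\Mo{r}$. Speyer completed it to a projective family $\cS(\lambda_\bullet)\to\Mbar{r}$ and carried both results to the boundary.

\begin{thm}[{\cite[Theorems 1.1 and 1.4]{Sp}}]\label{thm:speyer}
The family $\cS(\lambda_\bullet)$ has the following properties.
\begin{enumerate}
\item[(a)] It is Cohen--Macaulay, and flat over $\Mbar{r}$ of pure relative dimension $N-\sum|\lambda_i|$.
\item[(b)] If $\sum|\lambda_i|=N$, each fiber over $\Mbar{r}(\RR)$ is reduced and has only real points.
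\end{enumerate}
\end{thm}

\subsection{Dimension one; the main theorem}
When $\sum|\lambda_i|=N-1$, the fibers of $\cS(\lambda_\bullet)$ are curves. Our purpose is to reprove Levinson's theorem on this case. Let $\cC\to\Mbar{r}$ be the universal curve.

\begin{thm}[{\cite[Theorem 1.5]{Le}}]\label{thm:main}
Suppose $\sum|\lambda_i|=N-1$ and $\cS(\lambda_\bullet)$ is nonempty. Then $\cS(\lambda_\bullet)$ is reduced, and there is a morphism $f:\cS(\lambda_\bullet)\to\cC$ over $\Mbar{r}$ such that:
\begin{enumerate}
\item[(i)] $f$ is finite, flat, surjective and defined over $\RR$;
\item[(ii)] $f$ is \'etale over $\cC(\RR)$, and every point lying over $\cC(\RR)$ is real;
\item[(iii)] for each $[C]\in\Mbar{r}(\RR)$, the restriction $\cS(\lambda_\bullet)|_{[C]}(\RR)\to C(\RR)$ is a covering map.
\end{enumerate}
\end{thm}

Nonemptiness is implicit in \cite{Le}, and is used only for surjectivity. Along the way we reprove, as Theorem \ref{thm:iso}, the isomorphism of total spaces
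\[\pi:\cS(\lambda_1,\dots,\lambda_r,\square)\xrightarrow{\ \sim\ }\cS(\lambda_1,\dots,\lambda_r)\]
of \cite[Theorem 2.8]{Le}, where $\square$ is a single box. The tableau descriptions in \cite[Section 4]{Le} are derived from this isomorphism. We do not revisit them.

\subsection{Earlier work and the present proof}
The plan of sending a solution to its one unassigned ramification point, and of using $\pi$ to apply Theorem \ref{thm:speyer}(b), is Levinson's. So is finding that point, on a smooth curve, by dividing the Wronskian by its known factors. He proves that $\pi$ is an isomorphism one fiber at a time, and obtains $f$ afterwards. This requires the description of boundary fibers by limit linear series and node labelings, a pointwise inverse built from Littlewood--Richardson numbers, a study of how components meet, and a lemma for gluing across nodes.

Gillespie, Levinson and Purbhoo \cite[Section 3]{GLP} later gave a simpler treatment of a single Schubert curve, in the orthogonal Grassmannian, by restricting the Wronski map to it. They leave stable degenerations aside.

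Here we apply the Wronski map in all cross-ratio coordinates simultaneously. This constructs $f$ first, boundary included, and shows that it is finite and flat. Then $\pi$ corresponds to a map of vector bundles on the smooth variety $\cC$, and such a map is invertible if it is invertible outside codimension two. The nodes of the fibers have codimension two in $\cC$, so they can be ignored, and all four ingredients listed above drop out. Beyond standard background we use only Theorem \ref{thm:speyer}, on which \cite{Le} also rests.

\subsection{Outline}
Section \ref{sec:complex} recalls the background, constructs $f$, and shows that $\pi$ is an isomorphism. Section \ref{sec:real} deduces Theorem \ref{thm:main}.

\section{Schubert curves over $\Mbar{r}(\CC)$}\label{sec:complex}

All schemes are separated and of finite type over $\CC$. The families and morphisms constructed below are defined over $\RR$.

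\subsection{Pl\"ucker coordinates and Wronskians}\label{sec:plucker}
We view $V\in G$ as a space of polynomials in $t$ of degree less than $n$. To a partition $\mu=(\mu^{(1)}\ge\dots\ge\mu^{(k)})$ in the rectangle, attach the exponents $a_m=\mu^{(k+1-m)}+m-1$ for $1\le m\le k$. Let $\Delta_\mu(V)$ be the Pl\"ucker coordinate for the monomials $t^{a_1},\dots,t^{a_k}$. The scheme $\Omega(\lambda,0)$ is cut out by
\begin{equation}\label{eq:schubert}
\Delta_\mu=0\qquad\text{for all }\mu\not\supseteq\lambda,
\end{equation}
and $\Omega(\lambda,p)$ is its translate under any M\"obius transformation taking $0$ to $p$.

The \newword{Wronskian} of $V$ is $\Wr_V(t)=\det\big(s_j^{(i-1)}(t)\big)$, where $s_1,\dots,s_k$ is a basis. It is a nonzero polynomial, well defined up to scale. Expanding the basis in monomials gives
\begin{equation}\label{eq:wronskian}
\Wr_V(t)=\sum_\mu c_\mu\,\Delta_\mu(V)\,t^{|\mu|},\qquad c_\mu=\prod_{m<m'}(a_{m'}-a_m)\neq0.
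\end{equation}
Identify $\PP^N$ with the space of effective divisors of degree $N$ on $\PP^1$, and let $\Wr(V)\in\PP^N$ be the divisor of $\Wr_V$, regarded as a binary form of degree $N$. The morphism $\Wr:G\to\PP^N$ commutes with M\"obius transformations. It is finite, because by \eqref{eq:wronskian} it pulls $\cO(1)$ back to an ample bundle. For these facts see \cite{EH} and \cite[Propositions 2.1 and 2.3]{Pu}.

Moving $p$ to $0$ and comparing \eqref{eq:schubert} with \eqref{eq:wronskian}, we get
\begin{equation}\label{eq:divides}
V\in\Omega(\lambda,p)\ \Longrightarrow\ \Wr(V)\ge|\lambda|\,[p],
\qquad\quad
V\in\Omega(\square,p)\ \Longleftrightarrow\ \Wr(V)\ge[p].
\end{equation}
Since this compares equations, it also holds when $V$ and $p$ vary over a base scheme, with $\ge$ meaning divisibility of binary forms.

\subsection{Coordinates on stable curves}\label{sec:curves}
The moduli space $\Mbar{r}$ of stable genus-zero curves $(C,p_1,\dots,p_r)$ is smooth, irreducible and projective of dimension $r-3$. Its universal curve $\cC$ is isomorphic to $\Mbar{r+1}$ \cite{Kn}. We write points of $\cC$ as pairs $(C,z)$ with $z\in C$. The open subset $\Mo{r+1}$ consists of the pairs with $C$ smooth and $z$ unmarked.

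Let $T=(i,j,l)$ be a triple of distinct indices in $\{1,\dots,r\}$. Forgetting all points except $p_i,p_j,p_l,z$ gives the \newword{cross-ratio coordinate}
\[\tau_T:\cC\to\Mbar{4}=\PP^1,\qquad \tau_T(p_i)=0,\quad\tau_T(p_j)=\infty,\quad\tau_T(p_l)=1.\]
On a fiber $C$, this is the retraction onto the unique component on which $p_i,p_j,p_l$ have distinct images. The map
\begin{equation}\label{eq:crossratios}
\cC\longrightarrow\Mbar{r}\times\prod_T\PP^1,\qquad (C,z)\longmapsto\big(C,(\tau_T(z))_T\big),
\end{equation}
is a closed embedding (compare \cite{GHP}). Indeed, it is proper, so we may check this on each fiber $C$. By stability the retraction onto every component occurs among the $\tau_T$, and these retractions together separate points and tangent vectors.

\begin{lemma}\label{lem:chart}
Let $z\in C$ be a point that is not a node, and let $i\ne j$. There is an index $l$ such that $\tau=\tau_{ijl}$ has the following property: if $\tau(z)\in\{0,\infty\}$, then no other point of $C$ has the same image as $z$.
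\end{lemma}

\begin{proof}
In the chain of components joining $p_i$ to $p_j$, let $X$ be the one nearest to $z$. By stability, $X$ has a node or marked point other than the two that lead to $p_i$ and $p_j$. Choose $p_l$ at or beyond it, so that $\tau$ is the retraction onto $X$. If $z\notin X$, then $z$ retracts to a node leading off the chain, so $\tau(z)\ne0,\infty$. If $z\in X$, then no other point retracts to $z$, since $z$ is not a node.
\end{proof}

\subsection{Speyer's families}\label{sec:families}
Suppose $Y$ is flat over an integral scheme $B$. Then the preimage $Y^\circ$ of any nonempty open subset of $B$ is scheme-theoretically dense in $Y$. Hence two morphisms out of $Y$ that agree on $Y^\circ$ are equal, and a morphism that sends $Y^\circ$ into a closed subscheme sends $Y$ into it. We refer to these facts as \newword{density}.

Let $\cS^\circ(\lambda_\bullet)\to\Mo{r}$ be the family of pairs $(C,V)$ in which $C\cong\PP^1$ is a smooth marked curve and $V\in S(\lambda_\bullet,p_\bullet)$. Writing $V$ in the coordinate $t=\tau_T$ gives a point $V_T\in G$ for each triple $T$. These points embed $\cS^\circ(\lambda_\bullet)$ in $\Mo{r}\times\prod_TG$. Speyer's family \cite[Section 3]{Sp} is a closed subscheme
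\[\cS(\lambda_\bullet)\subseteq\Mbar{r}\times\prod_TG\]
whose restriction to $\Mo{r}$ is $\cS^\circ(\lambda_\bullet)$. Being flat, it is the scheme-theoretic closure of $\cS^\circ(\lambda_\bullet)$, and the reader may take this as its definition.

Reordering $T$ changes $V_T$ by a constant real M\"obius transformation. So it makes no difference whether the product includes every ordering of a triple or, as in \cite{Sp}, one factor for each three-element set.

\subsection{Mapping to the universal curve}
From now on $\sum|\lambda_i|=N-1$, and we abbreviate $\cS=\cS(\lambda_\bullet)$ and $\cS^\circ=\cS^\circ(\lambda_\bullet)$. For each triple $T$, put
\[D_T=\sum_{m=1}^r|\lambda_m|\,[\tau_T(p_m)].\]
This is a family of divisors of degree $N-1$ on $\PP^1$, defined over all of $\Mbar{r}$.

\begin{prop}\label{prop:f}
There is a finite flat morphism $f:\cS\to\cC$ over $\Mbar{r}$ such that, as families of divisors over $\cS$,
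\begin{equation}\label{eq:key}
\Wr(V_T)=D_T+[\tau_T\circ f]\qquad\text{for every }T.
\end{equation}
\end{prop}

\begin{proof}
Consider the two morphisms
\[\cS\xrightarrow{\ W\ }\Mbar{r}\times\prod_T\PP^N\xleftarrow{\ \iota\ }\cC\]
over $\Mbar{r}$ whose $T$-components are $\Wr(V_T)$ and $D_T+[\tau_T(z)]$, respectively. The map $W$ is finite because $\Wr$ is. The map $\iota$ is a closed embedding: it is \eqref{eq:crossratios} followed, in each factor, by the fiberwise linear embedding $\PP^1\to\PP^N$ that adds $D_T$.

Over $\Mo{r}$ the sections $p_m$ are disjoint. So \eqref{eq:divides} shows that, on $\cS^\circ$, the difference $\Wr(V)-\sum|\lambda_m|[p_m]$ is a family of effective divisors of degree one. Such a family is a morphism $f^\circ:\cS^\circ\to\cC$. Since $\Wr$ commutes with changes of coordinate, $W=\iota\circ f^\circ$ on $\cS^\circ$. By density, $W$ sends all of $\cS$ into $\iota(\cC)$. Thus $f=\iota^{-1}\circ W$ is a finite morphism satisfying \eqref{eq:key}.

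A finite morphism from a Cohen--Macaulay scheme to a smooth variety of the same pure dimension is flat \cite[Theorem 23.1]{Ma}. By Theorem \ref{thm:speyer}(a) this applies to $f$, both dimensions being $r-2$.
\end{proof}

\subsection{Adding a marked point}
Let $\cS^+=\cS(\lambda_1,\dots,\lambda_r,\square)$, with structure map $g:\cS^+\to\Mbar{r+1}=\cC$. The map $g$ is projective, and flat of relative dimension zero by Theorem \ref{thm:speyer}(a), so it is finite and flat. Consider the projection that forgets the last marked point and every $V_T$ with $r+1\in T$. It sends $g^{-1}(\Mo{r+1})$ into $\cS$, so by density it defines a morphism $\pi:\cS^+\to\cS$.

\begin{thm}\label{thm:iso}
The morphism $\pi$ is an isomorphism, and $f\circ\pi=g$.
\end{thm}

\begin{proof}
\emph{Over $\Mo{r+1}$.} The scheme $g^{-1}(\Mo{r+1})$ parametrizes points $(C,V)\in\cS^\circ$ together with an unmarked point $z\in C$ such that $V\in\Omega(\square,z)$. Since $z$ avoids the $p_m$, \eqref{eq:divides} and \eqref{eq:key} show that this condition is the equation $(C,z)=f(C,V)$. So $\pi$ restricts to an isomorphism
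\[g^{-1}(\Mo{r+1})\xrightarrow{\ \sim\ }f^{-1}(\Mo{r+1}),\]
on which $f\circ\pi=g$. By density, $f\circ\pi=g$ everywhere. Let $\sigma$ be the inverse of this restriction.

\smallskip
\emph{Away from the nodes.} Let $U\subseteq\cC$ be the open set of pairs $(C,z)$ with $z$ not a node of $C$. We extend $\sigma$ to $f^{-1}(U)$. Its components $f$ and $V_T$, for $r+1\notin T$, are already defined on all of $\cS$. It remains to extend each $V_{i,j,r+1}$, which we regard as a map to the Pl\"ucker projective space. Extensions are unique by density, so we may work near one point $x\in f^{-1}(U)$.

Apply Lemma \ref{lem:chart} to $f(x)=(C,z)$ to choose $l$, and put $V=V_{ijl}$ and $u=\tau_{ijl}\circ f$. Over $\Mo{r+1}$, the coordinate that sends $p_i,p_j$ and the last marked point to $0,\infty,1$ is $\tau_{ijl}/u$. Hence $V_{i,j,r+1}=\{s(ut):s\in V\}$ there, and this space has Pl\"ucker coordinates
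\begin{equation}\label{eq:rescale}
\big(u^{|\mu|}\Delta_\mu(V)\big)_\mu .
\end{equation}
If $u(x)\ne0,\infty$, this formula already defines a morphism near $x$.

Otherwise, after exchanging $i$ and $j$ if necessary, we have $u(x)=0$. By the choice of $l$, we then have $z=p_i$ and $\tau_{ijl}(p_m)\ne0$ for all $m\ne i$. Write $\lambda=\lambda_i$. Near $x$, equation \eqref{eq:key} reads
\[\Wr_V(t)=t^{|\lambda|}(t-u)\,h(t),\qquad\text{with $h(0)$ a unit.}\]
By density $V\in\Omega(\lambda,0)$ on all of $\cS$, so $\Delta_\mu(V)=0$ for $\mu\not\supseteq\lambda$. Taking the coefficient of $t^{|\lambda|}$ in \eqref{eq:wronskian} therefore gives
\[c_\lambda\Delta_\lambda(V)=-u\,h(0).\]
Dividing \eqref{eq:rescale} by $u^{|\lambda|+1}$, we obtain the coordinates
\[
\begin{cases}
-h(0)/c_\lambda&\text{if }\mu=\lambda,\\
u^{|\mu|-|\lambda|-1}\Delta_\mu(V)&\text{if }\mu\supsetneq\lambda,\\
0&\text{otherwise.}
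\end{cases}
\]
These are regular near $x$ and the first is a unit, so they define the required extension.

By density, the extended map $\sigma$ lands in $\cS^+$ and is inverse to $\pi:g^{-1}(U)\to f^{-1}(U)$.

\smallskip
\emph{Across the nodes.} Since $f$ and $g$ are finite and flat,
\[\pi^*:f_*\cO_{\cS}\longrightarrow g_*\cO_{\cS^+}\]
is a map of vector bundles on $\cC$. It is an isomorphism over $U$, so the ranks agree and its determinant vanishes nowhere on $U$. The zero locus of the determinant is therefore either empty or a divisor contained in $\cC\setminus U$. But $\cC\setminus U$ is finite over the boundary of $\Mbar{r}$, so it has codimension at least two in $\cC$. Hence $\pi^*$ is an isomorphism. As $f$ and $g$ are affine, so is $\pi$.
\end{proof}

\section{Schubert curves over $\Mbar{r}(\RR)$}\label{sec:real}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The morphism $f$ of Proposition \ref{prop:f} is finite and flat. It is defined over $\RR$ because $W$ and $\iota$ are. Its image is open, closed and nonempty, hence all of $\cC$. This proves (i).

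By Theorem \ref{thm:iso}, the real isomorphism $\pi$ identifies the fibers of $f$ with those of $g$. Over $\cC(\RR)=\Mbar{r+1}(\RR)$, the latter are reduced and have only real points, by Theorem \ref{thm:speyer}(b). A finite flat morphism of complex schemes is \'etale along any reduced fiber, so (ii) follows.

Thus $f$ is finite \'etale over a Zariski open neighborhood of $\cC(\RR)$. The preimage of this neighborhood is smooth and scheme-theoretically dense in $\cS$, so $\cS$ is reduced. Over the same neighborhood, $f$ is a covering map on complex points. For $[C]\in\Mbar{r}(\RR)$, restrict this covering to $C(\RR)$. By (ii) its total space is $\cS|_{[C]}(\RR)$, which proves (iii).
\end{proof}

The consequence for a single Grassmannian follows just as in \cite{Le}.

\begin{cor}[{\cite[Corollary 2.9]{Le}}]
Let $S=S(\lambda_\bullet,p_\bullet)$ be nonempty, with $\sum|\lambda_i|=N-1$ and all $p_i$ real. Then $S$ is smooth at each of its real points, and $S(\CC)\setminus S(\RR)$ is disconnected.
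\end{cor}

\begin{proof}
The surjection $f:S\to\PP^1$ is \'etale along $S(\RR)=f^{-1}(\RR\PP^1)$. The preimages of the two open half-planes split the rest of $S(\CC)$ into two nonempty open sets.
\end{proof}

\begin{exa}
Take $(k,n)=(2,4)$, with single boxes at $0,\infty,1$. Then $\Delta_\varnothing=\Delta_{22}=0$, the Pl\"ucker relation is $\Delta_2\Delta_{11}=\Delta_1\Delta_{21}$, and where $u=f(V)$ is finite we can scale so that
\[2\Delta_1t+(3\Delta_2+\Delta_{11})t^2+2\Delta_{21}t^3=t(t-1)(t-u).\]
So $\Delta_1=u/2$ and $\Delta_{21}=1/2$, while $3\Delta_2$ and $\Delta_{11}$ are the roots of $y^2+(1+u)y+3u/4$. The discriminant $u^2-u+1$ is positive for real $u$, in agreement with Theorem \ref{thm:main}. The rescaled coordinates \eqref{eq:rescale} are
\[\big(u\Delta_1:u^2\Delta_2:u^2\Delta_{11}:u^3\Delta_{21}\big)=\big(\tfrac12:\Delta_2:\Delta_{11}:\tfrac u2\big),\]
and the right side extends across $u=0$.
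\end{exa}

\end{document}
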